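\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\def\Vect{\operatorname{Vec}}
\def\Diff{\operatorname{Diff}}
\def\Aut{\operatorname{Aut}}
\def\Lie{\operatorname{Lie}}
\def\GL{\operatorname{GL}}
\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\spec{\operatorname{sp}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\cG{{\mathcal G}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\fa{{\mathfrak a}}
\def\ff{{\mathfrak f}}
\def\fj{{\mathfrak j}}
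\def\fk{{\mathfrak k}}
\def\fl{{\mathfrak l}}
\def\fn{{\mathfrak n}}
\def\fr{{\mathfrak r}}
\def\ft{{\mathfrak t}}
\def\fw{{\mathfrak w}}
\newcommand{\name}[1]{\textsc{#1\/}}

\begin{document}

\title[Transitive locally exponential groups]{When is a transitive locally exponential group finite-dimensional?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider locally exponential Lie groups that act faithfully and transitively on a compact manifold $M$. By a theorem of Omori, a Banach--Lie group with such an action is finite-dimensional. We show that this fails for locally exponential groups, and we find all manifolds of dimension at most three on which it fails. On the other hand, we prove that the Lie algebra always has a solvable ideal of finite codimension. The group is finite-dimensional if it is a BCH group, and also if $\pi_1(M)$ is virtually nilpotent.
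\end{abstract}

\maketitle

\section{Introduction}

In 1978 \name{Omori} \cite{Om} showed that a connected Banach--Lie group acting smoothly, faithfully and transitively on a compact manifold is finite-dimensional. The problem goes back to \name{Omori} and \name{de la Harpe} \cite{OH}, who had treated primitive actions. The theorem does not extend to all Lie groups modelled on locally convex spaces, since $\Diff(M)$ is one of them. But $\Diff(M)$ lacks a basic feature of Banach--Lie groups: its exponential map is not a local chart, see \cite{Ko,Mi}.

A Lie group is \emph{locally exponential} if it has a smooth exponential map that restricts to a diffeomorphism between open neighborhoods of $0$ and $1$. It is a \emph{BCH group} if, in addition, the local product $\log(\exp x\exp y)$ is analytic, that is, extends holomorphically to a neighborhood of $(0,0)$ in the complexification. Every Banach--Lie group is BCH. We use Lie groups in the sense of \cite{Ne}, with no completeness assumption on the model space. Unless stated otherwise, $M$ is a compact connected smooth manifold of positive dimension without boundary.

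The accounts of Lie transformation groups by \name{Neeb} \cite[Section IX.1]{Ne} and by \name{Gl\"ockner} and \name{Neeb} \cite[Section 13.4]{GN} state Omori's theorem for Banach--Lie groups. They also observe, with gauge groups as examples, that locally exponential transformation groups can behave differently. Gauge groups are intransitive, however. As far as we know, the transitive case has remained open.

\begin{question}\label{q:omori}
Does Omori's theorem hold for locally exponential groups, or at least for BCH groups?
\end{question}

The answer is negative for the first class and positive for the second. More precisely, we prove the following.

\begin{theorem}\label{main}
Let $G$ be a connected locally exponential Lie group that acts smoothly, faithfully and transitively on $M$.
\begin{enumerate}[(1)]
\item The Lie algebra of $G$ has a closed solvable ideal of finite codimension.
\item If $G$ is a BCH group, then $\dim G<\infty$.
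\item If $\pi_1(M)$ is virtually nilpotent, then $\dim G<\infty$.
\item In every dimension $\dim M\ge3$ there are such actions in which $G$ is an infinite-dimensional Fr\'echet--Lie group.
\end{enumerate}
\end{theorem}

In Theorem~\ref{th:three} we show that for $\dim M\le3$ infinite-dimensional groups occur exactly on the hyperbolic torus bundles over the circle.

\begin{remark}
Part (2) contains Omori's theorem, which we do not use. Part (3) covers all simply connected manifolds, tori and nilmanifolds. In a Banach--Lie algebra each operator $\ad x$ has bounded spectrum. Local exponentiality only gives a bound on the \emph{imaginary} eigenvalues of its transpose. The proofs of (1) and (3) rest on this weaker bound. In the examples for (4) the eigenvalues go to infinity along lines parallel to the imaginary axis.
\end{remark}

Our examples have an abelian ideal of finite codimension. We leave the following refinement of (1) open.

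\begin{question}
Can the ideal in Theorem~\ref{main}(1) always be chosen nilpotent?
\end{question}

\section{Preliminaries}

\subsection{Vector fields and their spectra}
We give the Lie algebra $\Vect(M)$ of smooth vector fields, and all its subspaces, the $C^\infty$-topology. The flow of a field $x$ is denoted by $\varphi^x_t$.

\begin{definition}
A Lie subalgebra $\g\subset\Vect(M)$ is \emph{homogeneous} if its values span every tangent space and it is stable under the flows of its elements. The group generated by these flows is denoted by $\cG$.
\end{definition}

Stability under flows is automatic if $\dim\g<\infty$. If the values of $x_1,\dots,x_n\in\g$ form a basis of $T_mM$, then $(t_1,\dots,t_n)\mapsto\varphi^{x_1}_{t_1}\cdots\varphi^{x_n}_{t_n}(m)$ is a local diffeomorphism at $0$. Hence $\cG$ is transitive, and for $p$ near $m$ there is a smooth family $g_p\in\cG$ with $g_p(m)=p$.

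Let $\g'$ be the continuous dual of $\g$, and write $\perp$ for annihilators. The algebra $\g$ acts on $\g'$ by the coadjoint representation, and $\cG$ acts by $(g\ell)(y)=\ell(g^*y)$. We have
\begin{equation}\label{eq:ode}
\frac{d}{dt}(\varphi^x_t)^*y=[x,(\varphi^x_t)^*y]=(\varphi^x_t)^*[x,y].
\end{equation}
It follows that \emph{a finite-dimensional subspace $E\subset\g'$ is stable under $x$ if and only if it is stable under the flow of $x$}. Indeed, if $E$ is $x$-stable with basis $\ell_i$, then the functions $\ell_i((\varphi^x_t)^*y)$ solve a linear system of differential equations that does not depend on $y$. The converse follows by differentiation. Passing to annihilators, we get the same statement for closed subspaces of finite codimension in $\g$. We use both forms freely. An element of $\g'$ is \emph{$x$-finite} if it lies in a finite-dimensional $x$-stable subspace.

\begin{definition}
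The \emph{spectrum} $\spec(x)$ of $x\in\g$ is the set of $z\in\CC$ for which there is a nonzero continuous $\RR$-linear map $\ell\colon\g\to\CC$ with $\ell([x,y])=z\ell(y)$ for all $y\in\g$. A homogeneous algebra $\g$ is \emph{admissible} if $\spec(x)\cap i\RR$ is bounded for each $x\in\g$. It has \emph{bounded spectra} if each set $\spec(x)$ is bounded.
\end{definition}

\begin{lemma}\label{lem:extend}
Let $\fw\subset\g$ be a closed subspace of finite codimension with $[x,\fw]\subset\fw$. If a nonzero continuous linear map $\ell\colon\fw\to\CC$ satisfies $\ell\circ\ad x=z\ell$, then $z\in\spec(x)$.
\end{lemma}
\begin{proof}
The linear maps $\g\to\CC$ that restrict to a multiple of $\ell$ are continuous. They form a finite-dimensional space stable under composition with $\ad x$. This operator acts by $z$ on the quotient $\CC\ell$, so $z$ is one of its eigenvalues.
\end{proof}

\begin{lemma}\label{lem:admissible}
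Let $G$ be as in Theorem~\ref{main}. The derived action $\Lie G\to\Vect(M)$ is a continuous injective antihomomorphism, and its image $\g$ is admissible. If $G$ is a BCH group, then $\g$ has bounded spectra.
\end{lemma}
\begin{proof}
Continuity follows from the smoothness of the action. If $x$ is in the kernel, then $\exp(tx)=1$ for all $t$ by faithfulness, so $x=0$. We identify $\Lie G$ with $\g$ as a vector space. Then $\varphi^x_t$ is the action of $\exp(tx)$, so it preserves $\g$. The values of $\g$ form a $G$-invariant involutive distribution. Since $G$ is generated by $\exp\g$, its orbits lie in the leaves. By transitivity the distribution is $TM$. Thus $\g$ is homogeneous.

Fix $x\in\g$, and choose $c>0$ such that $tx$ lies in the exponential chart for $|t|<c$. Let $z\in\spec(x)$ be nonzero, with functional $\ell$, and choose $v\in\g$ with $\ell(v)\neq0$. Put
\[
y_t=\frac{\partial}{\partial\varepsilon}\Big|_{\varepsilon=0}\log\bigl(\exp(tx)\exp(\varepsilon v)\bigr)\in\g .
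\]
The formula for the variation of a time-one map gives $v=\int_0^1(\varphi^x_{st})^*y_t\,ds$. By \eqref{eq:ode} we have $\ell((\varphi^x_t)^*y)=e^{tz}\ell(y)$, and therefore
\begin{equation}\label{eq:kappa}
\ell(v)=\frac{e^{tz}-1}{tz}\,\ell(y_t)\qquad\text{for } 0<|t|<c .
\end{equation}
So $tz\neq2\pi i$ for these $t$. If $z$ is imaginary, this gives $|z|\le2\pi/c$.

If $G$ is a BCH group, then $t\mapsto y_t$ extends holomorphically to a disc whose radius does not depend on $v$. We may assume that this radius is $c$. Then \eqref{eq:kappa} holds for complex $t$, and $|z|\le2\pi/c$ for all $z\in\spec(x)$.
\end{proof}

\subsection{Quotients}
Let $\g$ be homogeneous. A \emph{quotient} of $M$ is a smooth fiber bundle $\pi\colon M\to B$ with connected fibers such that all fields in $\g$ are projectable. It is \emph{proper} if $0<\dim B<\dim M$. It is \emph{minimal} if $\dim B>0$ and $B$, with the algebra $\pi_*\g$, has no proper quotient. A quotient of least positive dimension is minimal.

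For $b\in B$ we put
\[
\g_b=\{x\in\g\mid(\pi_*x)(b)=0\},\qquad F_b=\pi^{-1}(b),\qquad \ff_b=\g_b|_{F_b}\subset\Vect(F_b).
\]
The algebras $\pi_*\g$ and $\ff_b$ are homogeneous. Clearly $\spec(\pi_*x)\subset\spec(x)$, and Lemma~\ref{lem:extend} gives $\spec(x|_{F_b})\subset\spec(x)$ for $x\in\g_b$. So \emph{admissibility and boundedness of spectra pass to the base and to the fibers}.

\begin{definition}
A \emph{system} on a quotient $B$ is a family of finite-dimensional subspaces $V_b\subset\g'$, $b\in B$, such that $gV_b=V_{g(b)}$ for all $g\in\cG$.
\end{definition}

In particular, $V_b$ is stable under $\g_b$. The next lemma is a variant of the normalizer fibration of \name{Tits} \cite{Ti}.

\begin{lemma}\label{lem:level}
Given a system on $B$, the connected components of the level sets of $b\mapsto V_b$ are the fibers of a quotient of $B$. A field $x\in\g$ is tangent to the fiber at $b$ if and only if $xV_b\subset V_b$.
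\end{lemma}
\begin{proof}
Fix $b_0\in B$ and choose $y_1,\dots,y_r\in\g$ that give a basis of the dual of $V_{b_0}$. Near $b_0$ we have $V_b=g_bV_{b_0}$ for a smooth family $g_b\in\cG$. So $V_b$ has a unique basis $\ell_{i,b}$ with $\ell_{i,b}(y_j)=\delta_{ij}$. The functions $b\mapsto\ell_{i,b}(y)$, $y\in\g$, are smooth, and their common level sets are those of $b\mapsto V_b$.

Since $V_{\varphi^x_t(b)}=\varphi^x_tV_b$, the derivative of $\ell_{i,b}$ along $x$ is congruent to $-x\ell_{i,b}$ modulo $V_b$. It also vanishes on every $y_j$. Hence all these derivatives are zero if and only if $xV_b\subset V_b$. By transitivity of $\cG$, the common kernel of the differentials of our functions has constant dimension. Thus the level sets are locally the fibers of a submersion. Their components are the compact leaves of a foliation without holonomy, hence the fibers of a bundle. The group $\cG$ permutes these fibers, so all fields in $\pi_*\g$ are projectable.
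\end{proof}

The following finiteness criterion is used in both cases below. That locally finite elements span a subalgebra is an idea familiar from the theory of integrable modules, cf.\ \cite[Chapter 3]{Kac}.

\begin{lemma}\label{lem:finite}
Let $(V_b)$ be a system on $B$, let $x\in\g$, and fix $b\in B$.
\begin{enumerate}[(1)]
\item The $x$-finite elements of $V_b$ form a $\g_b$-stable subspace.
\item Assume that $B$ is minimal, that $x\notin\g_b$, and that all elements of $V_b$ are $x$-finite. Then $\sum_{p\in B}V_p$ is finite-dimensional.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W=U(\g)V_b$ be the submodule generated by $V_b$. The subalgebra $\g_b$ has finite codimension and preserves $V_b$. By the Poincar\'e--Birkhoff--Witt theorem, the products of at most $k$ elements of $\g$ map $V_b$ into a finite-dimensional space. Hence $\g E$ is finite-dimensional for every finite-dimensional $E\subset W$. If $E$ is $x$-stable, then so is $E+\g E$. Therefore the $x$-finite elements of $W$ form a $\g$-submodule. This proves (1).

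Let $T$ be the set of elements of $\g$ that act locally finitely on $W$, and let $\ft_b$ be its linear span. By the above, $T\supset\g_b$, so $\ft_b$ is closed and of finite codimension. Under the assumptions of (2) we also have $x\in T$. The flow of any $y\in T$ preserves $W$. Hence it preserves $T$ and $\ft_b$, and so $[y,\ft_b]\subset\ft_b$. Thus $\ft_b$ is a subalgebra.

Choose $y_1,\dots,y_r\in T$ that form a basis of $\ft_b/\g_b$. Then
\[
\widetilde V_b:=U(\ft_b)V_b=\RR[y_1]\cdots\RR[y_r]\,V_b
\]
is finite-dimensional. The same construction at every point gives a system $(\widetilde V_p)$. Since $x\widetilde V_b\subset\widetilde V_b$, the quotient in Lemma~\ref{lem:level} has fibers of positive dimension. By minimality it is a point. So $\widetilde V_p$ does not depend on $p$, and it contains every $V_p$.
\end{proof}

\subsection{Compact homogeneous spaces}
The Lie groups in this subsection are finite-dimensional. A finite-dimensional homogeneous algebra integrates to a transitive action of a connected Lie group \cite{Pa}. Recall also that a connected normal Lie subgroup of a simply connected Lie group is closed and simply connected, see \cite{Ho}.

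\begin{lemma}\label{lem:periodic}
Let $\h\subset\Vect(M)$ be a finite-dimensional homogeneous algebra.
\begin{enumerate}[(1)]
\item Every abelian ideal $\fa\subset\h$ normalizes every isotropy subalgebra.
\item Some field in $\h$ has a nonconstant periodic orbit.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $M=H/L$, where $H$ is connected and acts faithfully, and let $\fl=\Lie L$.

(1) The isotropy subalgebras form a compact $H$-orbit in a Grassmannian of $\h$. For $y\in\fa$ the operator $\ad y$ is nilpotent. So each trajectory of $e^{t\ad y}$ in the Grassmannian converges to a fixed point as $t\to\infty$. Taking such limits successively for a basis of $\fa$, we find one isotropy subalgebra normalized by $\fa$. The others are conjugate to it.

(2) Let $N\subset H$ be the normalizer of $\fl$. Then $N/L$ is compact. If $\dim N=\dim L$, then by (1) every abelian ideal vanishes on $M$, so $H$ is semisimple. Its center injects into the finite set $N/L$. Hence $H$ contains a circle subgroup, and this subgroup has a nonconstant orbit.

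If $\dim N>\dim L$, then $\Gamma=(L\cap N^\circ)/L^\circ$ is a cocompact lattice in $Q=N^\circ/L^\circ$. It suffices to find a nonzero $\xi\in\Lie Q$ with $\exp\xi\in\Gamma$. We do this for any cocompact lattice in a nontrivial connected Lie group, by induction on the dimension.

If $\Gamma$ is central, take a circle in the compact group $Q/\Gamma$. Otherwise let $Z$ be the centralizer in $Q$ of a noncentral element of $\Gamma$. Then $\dim Z<\dim Q$. The analytic function $\det(\Ad q-1)$ vanishes on $\exp(\Lie Q)$, hence on $Q$, and so $\dim Z>0$. The set $Z\Gamma$ is closed \cite[Lemma 1.14]{Ra}, so $Z^\circ\cap\Gamma$ is cocompact in $Z^\circ$. The induction hypothesis applies to $Z^\circ$.
\end{proof}

\begin{lemma}\label{lem:torus}
Let $H$ be a simply connected Lie group, and let $l\in H$ normalize a closed connected subgroup $N$. Then conjugation by $l$ acts on $\pi_1(N)$ with finite order.
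\end{lemma}
\begin{proof}
Multiplying $l$ by an element of $N$, we may assume that it normalizes a maximal compact subgroup of $N$. Let $T$ be the connected center of this subgroup, so that $\pi_1(N)\otimes\QQ=\pi_1(T)\otimes\QQ$. The group $H$ has no central circle, so the weights of $T$ on $\Lie H\otimes\CC$ span the space of rational characters of $T$. They are permuted by $l$. Hence $l$ has finite order on $\pi_1(N)\otimes\QQ$, and so also on the finitely generated abelian group $\pi_1(N)$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $\h\subset\Vect(M)$ be a finite-dimensional homogeneous algebra with an abelian ideal $\fa$. If $\pi_1(M)$ is virtually nilpotent, then for each $x\in\h$ all eigenvalues of $\ad x$ on $\fa$ lie in $i\RR$.
\end{lemma}
\begin{proof}
This time write $M=H/L$ with $H$ simply connected, so that $\Lambda=L/L^\circ\cong\pi_1(M)$. Define $\fl$, $N$, $Q$ and $\Gamma$ as above. By Lemma~\ref{lem:periodic}(1), $\bar\fa=(\fa+\fl)/\fl$ is an abelian ideal of $\Lie Q$. The group $L$ acts on it through $\Lambda$.

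We claim that all eigenvalues of any $l\in L$ on $\bar\fa$ have modulus one. Let $\widetilde Q$ be the universal cover of $Q$, let $\widetilde\Gamma$ be the preimage of $\Gamma$, and let $\alpha$ be the automorphism induced by $l$. The group $\Gamma\rtimes_\alpha\ZZ$ embeds in $\Lambda\times\ZZ$. The kernel $\pi_1(Q)$ of $\widetilde\Gamma\to\Gamma$ is central in $\widetilde\Gamma$. It is a quotient of $\pi_1(N^\circ)$, so $\alpha$ has finite order on it by Lemma~\ref{lem:torus}. Hence the cocompact lattice $\widetilde\Gamma\rtimes_\alpha\ZZ$ of $\widetilde Q\rtimes_\alpha\ZZ$ is virtually nilpotent.

We regard $\bar\fa$ as a closed vector subgroup of $\widetilde Q$. If the claim fails, then some power $\beta$ of $\alpha^{\pm1}$ has an eigenvalue of modulus at least $3$ on $\bar\fa$. For a suitable $v\in\bar\fa$, the $2^k$ points
\[
\sum_{j<k}\varepsilon_j\beta^jv,\qquad\varepsilon_j\in\{0,1\},
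\]
then have mutual distances at least $1$ in $\bar\fa$. Their word length in $v$ and $\beta$ is $O(k)$. Each lattice translate of a fixed compact set contains a bounded number of them. So the lattice has exponential growth, a contradiction.

By the Lie--Kolchin theorem, a subgroup of finite index in $\Lambda$ acts on $\bar\fa\otimes\CC$ by triangular matrices. By the claim, the norms of the elements of $\Lambda$ on $\bar\fa$ are therefore bounded by a polynomial in their word length.

Choose a compact set $C$ with $H=CL$. A nonzero field does not vanish everywhere, so
\[
\|y\|=\max_{c\in C}\,\bigl|\Ad(c^{-1})y \bmod\fl\,\bigr|
\]
is a norm on $\fa$. For $c\in C$, dividing $[0,t]$ into steps of length at most one, we write $\exp(tx)c=c'l$. Here $c'\in C$, and $l\in L$ has word length $O(1+|t|)$ in $\Lambda$. Then
\[
\Ad(c^{-1})\Ad(\exp(-tx))y=\Ad(l^{-1})\Ad(c'^{-1})y .
\]
So $\Ad(\exp tx)$ grows at most polynomially on $\fa$ as $t\to\pm\infty$, which proves the lemma.
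\end{proof}

\section{The case: $M$ has no proper quotient}

Here the bound on imaginary eigenvalues is needed only near one point. We use it to exclude the infinite primitive Lie algebras, which also enter in \cite{OH}.

\begin{proposition}\label{pr:noquotient}
Let $\g\subset\Vect(M)$ be admissible. If $M$ has no proper quotient, then $\dim\g<\infty$.
\end{proposition}

Fix $m\in M$. Among the subalgebras of $\g$ that strictly contain the isotropy algebra $\g_m$, choose $\h$ with $d=\dim\h/\g_m$ as small as possible. It is closed and of finite codimension, hence stable under the flows of its elements. Let $x_1,\dots,x_d\in\h$ give a basis of $\h/\g_m$. For small $t_i$ the points $\varphi^{x_1}_{t_1}\cdots\varphi^{x_d}_{t_d}(m)$ form a $d$-dimensional submanifold $S$. At each of them the values of $\h$ form a $d$-dimensional space, which contains the vectors $\partial/\partial t_i$. So all fields in $\h$ are tangent to $S$.

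Restrict the elements of $\h$ to $S$ and take their Taylor series at $m$. Let $P$ be the closure of the result in the Lie algebra of formal vector fields in $d$ variables. Let $P^j\subset P$ consist of the fields whose coefficients vanish to order at least $j$, and let $\h^j\subset\h$ be its preimage. The space
\[
\h^j/\h^{j+1}=P^j/P^{j+1}
\]
is the space of lowest homogeneous components of degree $j$. The algebra $P$ is transitive. By the choice of $\h$ it is also \emph{primitive}, that is, $P^1$ is a maximal subalgebra.

\begin{lemma}\label{lem:higher}
If $d\ge2$, then $\dim P<\infty$.
\end{lemma}
\begin{proof}
We use the classification of \name{Cartan}, proved over $\CC$ in \cite{Gu} and over $\RR$ in \cite{MT,Sh}. It implies that an infinite-dimensional closed transitive primitive algebra contains, in suitable formal coordinates, one of the following: the algebra of all formal vector fields, of all divergence-free fields in at least two variables, of all Hamiltonian fields, or of all contact fields. These are taken either in $d$ real variables or in $d/2$ complex variables.

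Assume that $\dim P=\infty$. We claim that there is $\xi\in P^1$ such that, for every $k\ge2$, the operator $\ad\xi$ has an invariant real plane with eigenvalues $\pm ik$. For all fields in one complex variable $w$, take $\xi=iw\,\partial_w$ and the plane $\CC w^{k+1}\partial_w$. Since $d\ge2$, every other algebra in the list contains the Hamiltonian, respectively contact, fields $X_f$ of all real polynomials $f$ in two conjugate variables $p,q$. Take $\xi=X_{(p^2+q^2)/2}$ and the plane given by the real and imaginary parts of $(p+iq)^k$.

Thus $ik$ is an eigenvalue of $\ad\xi$ on some $P^j/P^{j+1}$. The action on this space depends only on the linear part of $\xi$. Choose $x\in\h^1$ with the same linear part. Then Lemma~\ref{lem:extend}, applied to $\h^j$, gives $ik\in\spec(x)$ for all $k\ge2$. This contradicts admissibility.
\end{proof}

For $d=1$ the eigenvalues on jets are real, so we use an orbit joining two zeros instead. The functionals below are an infinitesimal form of the classical obstruction to embedding an interval diffeomorphism in a flow, due to \name{Kopell} \cite{Ko} and \name{Mather}.

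\begin{lemma}\label{lem:line}
If $d=1$, then $\dim P<\infty$.
\end{lemma}
\begin{proof}
Assume that $\dim P=\infty$. Let $s$ be a coordinate on $S$ centered at $m$, and let $u\in\h$ satisfy $u(m)\neq0$. The algebra $\h$ has elements of arbitrarily large finite order at $m$, and bracketing with $u$ lowers a positive order by one. So some $u'\in\h$ equals $fu$ on $S$, where $f(s)=s^2+O(s^3)$. For small $\varepsilon>0$ the field $x=u'-\varepsilon u$ has two consecutive simple zeros $a<0<b$ on $S$. The interval between them is the orbit $\gamma(t)=\varphi^x_t(m)$.

Let $\fw\subset\h$ consist of the fields whose restrictions to $S$ vanish to order at least two at $a$ and $b$. This subspace is closed, of finite codimension in $\g$, and $x$-stable. For $y\in\fw$ define $f_y(t)$ by $y(\gamma(t))=f_y(t)\,x(\gamma(t))$. Since the zeros of $x$ are simple, there are $C,c>0$ with
\[
|f_y(t)|\le C\|y\|_{C^2}\,e^{-c|t|}.
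\]
Moreover, $f_{[x,y]}=f_y'$. So for $\omega\in\RR$ the functional
\[
\ell_\omega(y)=\int_{-\infty}^{\infty}f_y(t)e^{-i\omega t}\,dt
\]
is continuous and satisfies $\ell_\omega\circ\ad x=i\omega\ell_\omega$.

Since $\dim P=\infty$, some $y\in\fw$ has a nonzero Taylor series on $S$ at $m$. Then $f_y\neq0$, and $\omega\mapsto\ell_\omega(y)$ is a nonzero real-analytic function. By Lemma~\ref{lem:extend}, $i\omega\in\spec(x)$ for all $\omega$ outside a discrete set. This contradicts admissibility.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:noquotient}]
By Lemmas~\ref{lem:higher} and~\ref{lem:line}, the kernel $\fk$ of $\h\to P$ has finite codimension in $\g$. It is a closed ideal of $\h$ contained in $\g_m$. So $\fk^\perp$ is finite-dimensional, $\h$-stable, and contains $\g_m^\perp$. Take any $x\in\h\setminus\g_m$ and apply Lemma~\ref{lem:finite}(2) to the system $V_p=\g_p^\perp$ on $B=M$. The space $\sum_pV_p$ is finite-dimensional, and it separates the elements of $\g$.
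\end{proof}

\section{The case: $M$ has a proper quotient}

We now proceed by induction on $\dim M$. This section supplies the inductive step for the next statement.

\begin{proposition}\label{pr:structure}
Let $\g\subset\Vect(M)$ be admissible.
\begin{enumerate}[(1)]
\item The algebra $\g$ has a closed solvable ideal of finite codimension.
\item If $\g$ has bounded spectra, then $\dim\g<\infty$.
\item If $\pi_1(M)$ is virtually nilpotent, then $\dim\g<\infty$.
\end{enumerate}
\end{proposition}

Assume that $M$ has a proper quotient, and choose one, $\pi\colon M\to B$, that is minimal. By Proposition~\ref{pr:noquotient} the algebra $\pi_*\g$ is finite-dimensional. So the closed ideal $\fn=\ker\pi_*$ has finite codimension in $\g$. By Lemma~\ref{lem:periodic}(2) there are $b\in B$, $x\in\g\setminus\g_b$ and $\tau>0$ such that
\[
\mu=\varphi^x_\tau
\]
preserves the fiber $F_b$. We keep this notation through the proof of the proposition. A linear map is called \emph{hyperbolic} if it has no eigenvalue of modulus one. We will use a theorem of \name{Jacobson} \cite{Ja}: a finite-dimensional Lie algebra is nilpotent if it has an automorphism with no root of unity among its eigenvalues.

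The next lemma extends the classical Fourier series argument for the exponential map of $\Diff(S^1)$, cf.\ \cite{Mi,Ne}.

\begin{lemma}\label{lem:monodromy}
Let $\fr_p\subset\ff_p$, $p\in B$, be closed ideals of finite codimension that are permuted by $\cG$. Put $\fk_p=\{y\in\fn\mid y|_{F_p}\in\fr_p\}$. Then at least one of the following holds:
\begin{enumerate}[(a)]
\item $\bigcap_{p\in B}\fk_p$ is a closed ideal of finite codimension in $\g$;
\item $\spec(x)$ is unbounded, and $\ff_b/\fr_b$ has a nonzero $\mu$-stable ideal on which $\mu$ is hyperbolic.
\end{enumerate}
\end{lemma}
\begin{proof}
The spaces $V_p=\fk_p^\perp$ form a system. Let $V^0\subset V_b$ be the subspace of $x$-finite elements. If $V^0=V_b$, then $\sum_pV_p$ is finite-dimensional by Lemma~\ref{lem:finite}(2). It is also $\cG$-stable, so (a) holds.

Assume that $V^0\neq V_b$. The space $V^0$ contains $\fn^\perp$. It is stable under $\mu$, and under $\g_b$ by Lemma~\ref{lem:finite}(1). Hence $\fj=(V^0)^\perp/\fk_b$ is a nonzero $\mu$-stable ideal of $\ff_b/\fr_b$, dual to $V_b/V^0$. Let $e^{\tau z}$ be an eigenvalue of $\mu$ on $V_b/V^0$. We claim that
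\begin{equation}\label{eq:line}
z_k:=z+2\pi ik/\tau\in\spec(x)\quad\text{for infinitely many }k\in\ZZ .
\end{equation}
This implies (b), since admissibility then forces $\operatorname{Re}z\neq0$.

Choose a finite-dimensional $x$-stable subspace $E\subset\g'$ containing $V^0$, and let $\fw=E^\perp$. Choose $\eta\in V_b\otimes\CC$ outside $V^0\otimes\CC$ with $\mu\eta-e^{\tau z}\eta\in V^0\otimes\CC$. The space $\fw$ is stable under the flow of $x$. So for $y\in\fw$ the smooth function $t\mapsto e^{-tz}\eta((\varphi^x_t)^*y)$ has period $\tau$. Its Fourier coefficients
\[
c_k(y)=\frac1\tau\int_0^\tau e^{-tz_k}\,\eta\bigl((\varphi^x_t)^*y\bigr)\,dt
\]
are continuous functionals on $\fw$, and their sum is $\eta|_\fw$. Integration by parts and \eqref{eq:ode} give $c_k\circ\ad x=z_kc_k$.

Suppose that only finitely many $c_k$ are nonzero. Then $\eta\circ R(\ad x)$ vanishes on $\fw$ for some nonzero real polynomial $R$, and so it lies in $E\otimes\CC$. The real and imaginary parts of $\eta$ are then $x$-finite, contrary to the choice of $\eta$. Thus infinitely many $c_k$ are nonzero, and Lemma~\ref{lem:extend} gives \eqref{eq:line}.
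\end{proof}

\begin{lemma}\label{lem:nohyperbolic}
Assume that $\pi_1(M)$ is virtually nilpotent. Then $\pi_1(F_b)$ is virtually nilpotent. If moreover $\dim\ff_b<\infty$, then $\mu$ is not hyperbolic on any nonzero $\mu$-stable ideal of $\ff_b$.
\end{lemma}
\begin{proof}
The kernel $C$ of $\pi_1(F_b)\to\pi_1(M)$ is the image of $\pi_2(B,b)$, so it is central in $\pi_1(F_b)$. This gives the first assertion.

Suppose that $\dim\ff_b<\infty$ and that $\mu$ is hyperbolic on a nonzero $\mu$-stable ideal. By Jacobson's theorem this ideal is nilpotent. Its center $\fa$ is a nonzero $\mu$-stable abelian ideal of $\ff_b$. The Zariski closure of the group generated by $\mu^*$ in $\Aut(\ff_b)$ is abelian and has finitely many components. Replacing $\tau$ by a multiple, we may therefore assume that $\mu^*=e^\delta$ for a derivation $\delta$ of $\ff_b$ that preserves $\fa$. No eigenvalue of $\delta$ on $\fa$ lies in $i\RR$.

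Consider the mapping torus
\[
X=(F_b\times\RR)\,/\,(p,s+1)\sim(\mu(p),s).
\]
The field $\partial_s$ and the fields $e^{s\delta}y$, $y\in\ff_b$, descend to $X$. They span a finite-dimensional homogeneous algebra. It contains a copy of $\fa$ as an abelian ideal, on which $\ad\partial_s$ acts as $\delta$. By Lemma~\ref{lem:growth} we get a contradiction once we know that $\pi_1(X)$ is virtually nilpotent.

The map $(p,s)\mapsto\varphi^x_{s\tau}(p)$ and the projection to the circle define a homomorphism $\pi_1(X)\to\pi_1(M)\times\ZZ$ with kernel $C$. Write $B=H/L$, where $H$ is the simply connected group integrating $\pi_*\g$ and $L$ is the stabilizer of $b$. Then $\pi_2(B,b)=\pi_1(L^\circ)$, and $\mu$ acts on this group as conjugation by an element of $L$. By Lemma~\ref{lem:torus} this action has finite order, and hence so has the action of $\mu$ on $C$. Thus $C$ is central in a subgroup of finite index in $\pi_1(X)$, and $\pi_1(X)$ is virtually nilpotent.
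\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:structure}]
If $M$ has no proper quotient, in particular if $\dim M=1$, then Proposition~\ref{pr:noquotient} gives all three assertions. Otherwise we use the quotient chosen above. The induction hypothesis applies to the admissible algebras $\ff_p$.

(1) By induction, $\ff_p$ has a closed solvable ideal of finite codimension. So it has a largest solvable ideal $\fr_p$, this ideal is closed, and $\ff_p/\fr_p$ is semisimple. A semisimple algebra has no nonzero nilpotent ideal. By Jacobson's theorem, case (a) of Lemma~\ref{lem:monodromy} must hold. All the $\fr_p$ are isomorphic, so they have the same derived length. Therefore $\bigcap_p\fk_p$ is solvable.

(2) and (3). In both cases the hypothesis passes to the fibers, so $\dim\ff_p<\infty$ by induction. Apply Lemma~\ref{lem:monodromy} with $\fr_p=0$. Case (b) is excluded by the boundedness of $\spec(x)$ in (2), and by Lemma~\ref{lem:nohyperbolic} in (3). Hence $\bigcap_p\fk_p=0$ has finite codimension in $\g$.
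\end{proof}

Case (b) of Lemma~\ref{lem:monodromy} does occur. The group in the next example is a semidirect product of a Fr\'echet space with $\RR$. Such products are standard test cases for the exponential map, see \cite{Ne}. The point here is that one of them has a faithful transitive action on a compact manifold while its exponential map is a diffeomorphism.

\begin{example}\label{ex:sol}
Let $A\in\GL_2(\ZZ)$ be hyperbolic. The \emph{hyperbolic torus bundle} $M_A$ is the quotient of $(\RR^2/\ZZ^2)\times\RR$ by the map $\sigma(v,s)=(Av,s-1)$. Consider the Fr\'echet space
\[
E=\{u\in C^\infty(\RR,\RR^2)\mid u(s-1)=Au(s)\}
\]
with the smooth action $(U_tu)(s)=u(s-t)$ of $\RR$. The infinite-dimensional Fr\'echet--Lie group $G_A=E\rtimes\RR$ acts smoothly by
\[
(u,t)\cdot(v,s)=\bigl(v+u(s+t),\,s+t\bigr).
\]
This action commutes with $\sigma$, so it descends to a transitive action on $M_A$.

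The action is faithful. Indeed, an element $(u,t)$ acting trivially on $M_A$ acts on $\RR^2\times\RR$ as a deck transformation $(v,s)\mapsto(A^kv+w,s-k)$ with $w\in\ZZ^2$. This forces $k=0$, $t=0$ and $u\equiv w$. Then $Aw=w$, so $w=0$.

We show that \emph{the exponential map of $G_A$ is a diffeomorphism}. It is given by
\[
\exp(u,t)=(\beta_tu,t),\qquad\beta_tu=\int_0^1U_{rt}u\,dr .
\]
Let $e_1,e_2$ be eigenvectors of $A$ with eigenvalues $e^{\lambda_1},e^{\lambda_2}$, where $\lambda_j\in\CC$ and $\operatorname{Re}\lambda_j\neq0$. The Fourier expansion
\[
u(s)=\sum_{j=1,2}\ \sum_{k\in\ZZ}c_{jk}\,e^{-z_{jk}s}e_j,\qquad z_{jk}=\lambda_j+2\pi ik,
\]
identifies $E\otimes\CC$ with the space of rapidly decreasing sequences $(c_{jk})$. The operator $U_t$ multiplies $c_{jk}$ by $e^{tz_{jk}}$. So $\beta_t$ multiplies it by $1/\psi(tz_{jk})$, where $\psi(\zeta)=\zeta/(e^\zeta-1)$.

The poles of $\psi$ are the nonzero points of $2\pi i\ZZ$. For $z=z_{jk}$ their distance from the line $\RR z$ is at least $2\pi|\operatorname{Re}\lambda_j|/|z|$. If $t$ stays bounded, then $\psi=O(|z|^2)$ on the disc of radius $\pi|\operatorname{Re}\lambda_j|/|z|$ around $tz$. By the Cauchy estimates,
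\[
\Bigl|\frac{d^r}{dt^r}\psi(tz_{jk})\Bigr|\le C_{r,T}\,(1+|k|)^{2r+2}\qquad\text{for }|t|\le T,\ r\ge0 .
\]
Hence every $\beta_t$ is invertible, and $(u,t)\mapsto\beta_t^{-1}u$ is smooth. So $\exp$ has a smooth inverse.
\end{example}

\section{Conclusion}

In low dimension our results determine the manifolds on which Omori's theorem fails.

\begin{theorem}\label{th:three}
Let $\dim M\le3$. Then $M$ admits a smooth faithful transitive action of a connected infinite-dimensional locally exponential Lie group if and only if $M$ is diffeomorphic to a hyperbolic torus bundle $M_A$.
\end{theorem}
\begin{proof}
One implication is Example~\ref{ex:sol}. For the other, Lemma~\ref{lem:admissible} gives an infinite-dimensional admissible algebra on $M$. By Proposition~\ref{pr:structure}(3), $\pi_1(M)$ is not virtually nilpotent.

A closed surface that carries an admissible algebra is a sphere, a projective plane, a torus or a Klein bottle. Indeed, if it has a proper quotient, then it is a circle bundle over a circle. Otherwise it is homogeneous under a finite-dimensional Lie group by Proposition~\ref{pr:noquotient}, and the closed homogeneous surfaces are exactly these four \cite{Mo}. Their fundamental groups are virtually abelian, so $\dim M=3$.

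By Proposition~\ref{pr:noquotient} there is a proper quotient $M\to B$. Its base and its fiber $F$ carry admissible algebras. If $F$ is a circle, then $\pi_1(M)$ has a cyclic normal subgroup with virtually abelian quotient, so it is virtually nilpotent. Hence $B$ is a circle and $\pi_1(M)=\pi_1(F)\rtimes\ZZ$.

If $F$ is not a torus, then $\pi_1(F)$ has a finite outer automorphism group, and $\pi_1(M)$ is virtually abelian. Thus $M$ is a torus bundle with some monodromy $A\in\GL_2(\ZZ)$. If $A$ is not hyperbolic, then a power of $A$ is unipotent, and $\pi_1(M)$ is again virtually nilpotent. So $A$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{lem:admissible}, the Lie algebra of $G$ maps continuously and bijectively onto an admissible algebra, which has bounded spectra if $G$ is a BCH group. Parts (1), (2) and (3) now follow from the corresponding parts of Proposition~\ref{pr:structure}. For (4), take $G_A$ from Example~\ref{ex:sol} and let $G_A\times(\RR/\ZZ)^{n-3}$ act on $M_A\times(\RR/\ZZ)^{n-3}$, where $n\ge3$.
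\end{proof}

\end{document}
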